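\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\HGL}{\mathsf{HGL}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\PL}{\mathsf{PL}}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\VL}{V{=}L}
\newcommand{\Dec}{{\tt Dec}}
\newcommand{\Link}{{\tt Link}}
\newcommand{\Back}{{\tt Back}}
\newcommand{\WF}{{\tt WF}}
\newcommand{\Sat}{{\tt Sat}}
\newcommand{\nc}{\Box}
\newcommand{\ps}{\Diamond}
\newcommand{\lang}{\mathcal L}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fB}{\mathfrak B}

\begin{document}

\title{Infinitary provability logic is not axiomatizable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\"odel--L\"ob logic may be extended with countable conjunctions and interpreted by infinitary provability over an admissible set. Mojtahedi, Pakhomov and Sold\`a asked whether its natural Hilbert calculus is complete for well-founded Kripke models, and left the provability logic of an admissible set undetermined between this calculus and Kripke validity.

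We show that the calculus is incomplete, and that Kripke validity is $\boldsymbol\Pi^1_2$-complete. The provability logic agrees with neither bound and depends on the underlying theory. For $\KP+\VL$, over any countable admissible $L_\alpha$ in which all sets are countable, it is $\Pi_2$-complete and thus has no effective axiomatization.
\end{abstract}

\section{Introduction}

If $\nc\phi$ is taken to mean that $\phi$ is provable in Peano arithmetic, then three descriptions of the valid modal laws agree. They are the theorems of the calculus $\mathsf{GL}$; they are the formulas valid on transitive, conversely well-founded Kripke frames \cite{Segerberg}; and they are the schemes that arithmetic proves about its own provability \cite{Solovay}. The same logic governs provability with the $\omega$-rule \cite{Boolos}. Fern\'andez-Duque and Joosten \cite{FJ} went further, nesting the rule along an arbitrary recursive well-order and proving a transfinite polymodal logic sound and complete for the resulting hierarchy.

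Provability with the unrestricted $\omega$-rule commutes with countable conjunctions, so it is natural to allow these in the modal language. This step was recently taken by Mojtahedi, Pakhomov and Sold\`a \cite{MPS}. Each of the three descriptions has a counterpart in their setting: a Hilbert calculus $\HGL$, the set $\Val$ of formulas valid on well-founded frames, and the provability logic $\PL(A,T)$ of a set theory $T$ over an admissible set $A$. They axiomatize $\Val$ by a non-well-founded nested sequent calculus. They also show that $\PL(A,T)$ contains the formulas with an $\HGL$-derivation in $A$ and that, for stable countable $A$ and assuming constructibility, it is contained in $\Val$. They ask whether $\HGL$ is complete for $\Val$ \cite[Section 3.1]{MPS}, and leave open both whether any natural well-founded calculus is complete and what the provability logics are.

We show that the three descriptions come apart. Our results are as follows.
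\begin{enumerate}
\item $\HGL$ is Kripke incomplete (Theorem \ref{incomplete}). Moreover $\Val$ is $\boldsymbol\Pi^1_2$-complete, so no calculus with countable well-founded proofs and Borel rules axiomatizes it (Theorem \ref{pitwo} and Corollary \ref{nocalculus}).
\item A single formula underivable in $\HGL$ belongs to every $\PL(A,T)$. On the other hand, $\PL(L_\alpha,T)$ omits a member of $\Val$ whenever $L_\alpha\models T$, and it may change when a true axiom is added to $T$ (Section \ref{SecSep}).
\item If every set is countable in $L_\alpha$, then $\PL(L_\alpha,\KP+\VL)$ is $\Pi_2$-complete over $L_\alpha$ (Theorem \ref{main}).
\end{enumerate}
The last is our main result. It gives the exact complexity of the provability logic and rules out any axiomatization that is r.e.\ in the sense of $L_\alpha$.

The tool behind the second and third items has a parallel in \cite{FJ}. There an entire hierarchy of provability predicates is given by one formula, through a recursion in which the ordering is a parameter and its well-foundedness a separate hypothesis. We iterate consistency in a similar way, without the hypothesis. The resulting sentences detect which points of a relation begin a descending sequence, and this is enough for a modal formula to describe the model in which it is evaluated.

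\paragraph{Plan of the paper} Section \ref{SecLogic} reviews $\HGL$, and Section \ref{SecKripke} proves that it is incomplete. Section \ref{SecAdm} recalls the provability interpretation. Iterated consistency is introduced in Section \ref{SecIter} and used in Section \ref{SecSep} to separate the three logics. Section \ref{SecMin} supplies a set-theoretic lemma needed for the main theorem, which is proven in Section \ref{SecMain}. Appendix \ref{AppRule} shows that one uncountable rule makes $\HGL$ Kripke complete.

\section{The logic $\HGL$}\label{SecLogic}

Modal formulas are built from countably many variables using $\neg$, $\to$, $\nc$ and conjunctions $\bigwedge_{n<\omega}\phi_n$. The other connectives, including $\bigvee$ and $\ps$, are abbreviations. The parse tree of a formula is a labelled well-founded subtree of $\omega^{<\omega}$, so formulas may be coded by reals. A formula is \emph{recursive} if its code is. In \cite{MPS} conjunctions are applied to countable sets; we enumerate these sets for convenience.

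The calculus $\HGL$, called $\mathcal H\mathsf{GL}_{\omega_1}$ in \cite{MPS}, consists of:
\begin{enumerate}
\item the axiom schemes and rules of classical infinitary propositional logic,
\item $\nc(\phi\to\psi)\to(\nc\phi\to\nc\psi)$ and $\nc\phi\to\nc\nc\phi$,
\item $\bigwedge_n\nc\phi_n\to\nc\bigwedge_n\phi_n$,
\item L\"ob's axiom $\nc(\nc\phi\to\phi)\to\nc\phi$, and
\item Necessitation.
\end{enumerate}
Derivations are countable well-founded trees.

A Kripke model is \emph{Noetherian} if its accessibility relation is transitive and conversely well-founded. We let $\Val$ be the set of formulas true at all worlds of all Noetherian models, and call $\phi$ \emph{satisfiable} if $\neg\phi\notin\Val$. A satisfiable formula holds somewhere in a countable Noetherian model, since we may close a world under a choice of witnesses for countably many subformulas.

We will use formulas to speak about relations $E$ on $\omega$. A \emph{descending sequence from $n$} is a sequence $n=n_0,n_1,\ldots$ with $n_{i+1}\mathrel En_i$ for all $i$. If $\beta$ is a modality-free formula in variables $e_{mn}$, then $E$ \emph{solves} $\beta$ if $\beta$ holds when $e_{mn}$ is read as $m\mathrel En$. Any arithmetical condition on $E$, and any countably infinitary sentence about $(\omega,E)$, can be expressed by such a $\beta$: replace quantifiers by conjunctions and disjunctions. This translation is effective, and we use it without further comment.

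Finally, fix a recursive enumeration $s_0,s_1,\ldots$ of $\omega^{<\omega}$. Given $r\subseteq\omega$ and a tree $t$, let $E(r,t)$ consist of the pairs $(0,2k+2)$ with $k\in r$, and the pairs $(2i+1,2j+1)$ such that $s_i\in t$ is an immediate extension of $s_j$. This relation records $r$, and its descending sequences from $2j+1$ correspond to the infinite branches of $t$ through $s_j$.

\section{Kripke incompleteness}\label{SecKripke}

\begin{definition}
Using distinct variables $p_n,q_{mn},q'_{mn}$, put
\begin{align*}
\Dec&:=\bigwedge_{m,n}(\nc q_{mn}\leftrightarrow\neg\nc q'_{mn}),\\
\Link&:=\bigwedge_{m,n}\big(\nc q_{mn}\to\nc(p_n\to\ps p_m)\big).
\end{align*}
If $\beta$ is modality-free, let $\beta^\nc$ be the result of substituting $\nc q_{mn}$ for each $e_{mn}$, and put
\[\WF(\beta):=\Dec\wedge\Link\wedge\beta^\nc\wedge\bigwedge_n\ps p_n.\]
\end{definition}

\begin{lemma}\label{wf}
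$\WF(\beta)$ is satisfiable if and only if $\beta$ has a well-founded solution.
\end{lemma}

\begin{proof}
Suppose that $\WF(\beta)$ holds at a world $w$ of a Noetherian model, and let $m\mathrel En$ if $\nc q_{mn}$ holds at $w$. Then $E$ solves $\beta$. If $(n_i)$ were a descending sequence, the successors of $w$ satisfying some $p_{n_i}$ would form a nonempty set in which every world sees another. This is impossible.

Conversely, let $E$ be a well-founded solution. Take the worlds $n<\omega$, with $n$ seeing $m$ when $(m,n)$ is in the transitive closure of $E$, and add a root seeing all of them. Make $p_n$ true only at $n$. Make $q_{mn}$ true everywhere if $m\mathrel En$ and nowhere otherwise, and let $q'_{mn}$ be its complement. Then $\WF(\beta)$ holds at the root.
\end{proof}

Now consider
\[\beta_0:=\bigvee_{m,n}e_{mn}\wedge\bigwedge_{m,n}\Big(e_{mn}\to\bigvee_ke_{km}\Big),\qquad \Delta:=\neg\WF(\beta_0).\]
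Every solution of $\beta_0$ has a descending sequence, so $\Delta\in\Val$. To derive $\Delta$ one would like to apply L\"ob's axiom to the disjunction of the $p_n$ along such a sequence. But the sequence depends on which formulas $\nc q_{mn}$ hold at the current world, and its successors need not have this information.

\begin{theorem}\label{incomplete}
The recursive formula $\Delta$ belongs to $\Val$ and is not derivable in $\HGL$.
\end{theorem}

\begin{proof}
Suppose that $\Delta$ has a derivation, and let $Y$ be a real computing a code for each formula in it. By a theorem of Kleene there is a $Y$-recursive tree with an infinite branch but no $\Delta^1_1(Y)$ branch (see \cite{Sacks}). Identify its nodes $Y$-recursively with the natural numbers, and write $m\prec n$ if $m$ properly extends $n$. Choose $n_0\succ n_1\succ\cdots$ and let $E=\{(n_{i+1},n_i):i<\omega\}$.

We build a transitive model whose worlds are a root, the numbers $n$, and dead ends $d_{mn},d'_{mn}$. The number $n$ sees exactly the numbers $m\prec n$. The root sees all numbers, those $d_{mn}$ with $(m,n)\notin E$, and those $d'_{mn}$ with $(m,n)\in E$. The variable $p_n$ is true only at $n$, while $q_{mn}$ is false only at $d_{mn}$ and $q'_{mn}$ is false only at $d'_{mn}$. Any other variable is false everywhere. The root satisfies $\nc q_{mn}$ exactly when $(m,n)\in E$, and $\nc q'_{mn}$ exactly when $(m,n)\notin E$. Hence it satisfies $\WF(\beta_0)$.

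We claim that if $\theta$ has a $Y$-recursive code, then every world $w$ satisfies
\[\ps\theta\to\ps(\theta\wedge\nc\neg\theta).\]
Assume that $w$ satisfies $\ps\theta$. If it sees a dead end satisfying $\theta$ we are done. Otherwise, the set $X$ of numbers that are seen by $w$ and satisfy $\theta$ is nonempty. The numbers form a $Y$-recursive generated submodel, so $X$ is $\Delta^1_1(Y)$. If every member of $X$ saw another, then by always choosing the numerically least one we would obtain a $\Delta^1_1(Y)$ branch. Thus some member of $X$ satisfies $\nc\neg\theta$, proving the claim.

It follows that the instances of L\"ob's axiom in our derivation hold at every world. The remaining axioms hold in all transitive models, and the rules preserve truth throughout a model. So $\Delta$ holds at the root, a contradiction.
\end{proof}

One might hope to repair the calculus by adding $\Delta$ and similar principles. The next theorem shows that this cannot succeed.

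\begin{theorem}\label{pitwo}
The set of codes of members of $\Val$ is $\boldsymbol\Pi^1_2$-complete.
\end{theorem}

\begin{proof}
Being a code for a formula is $\Pi^1_1$. Validity says that for every countable transitive model, and every assignment to the subformulas obeying the truth clauses, either the model is not Noetherian or the formula is true throughout. This is $\Pi^1_2$.

Let $P\subseteq2^\omega$ be $\boldsymbol\Pi^1_2$. By the normal form theorem there are trees $t_{Y,r}$, depending continuously on $Y$ and $r$, such that $Y\in P$ if and only if $t_{Y,r}$ is ill-founded for every $r$. Let $\beta_Y$ say that $E=E(r,t_{Y,r})$, where $r$ is the real recorded by $E$. The map $Y\mapsto\neg\WF(\beta_Y)$ may be taken to be continuous, and by Lemma \ref{wf} it reduces $P$ to $\Val$.
\end{proof}

\begin{corollary}\label{nocalculus}
No calculus whose proofs are coded by reals, and whose proof relation is $\boldsymbol\Sigma^1_2$, is sound and complete for Noetherian models.
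\end{corollary}

\begin{proof}
The theorems of such a calculus form a $\boldsymbol\Sigma^1_2$ set.
\end{proof}

This covers every calculus with countable well-founded proofs and a Borel set of axioms and rule instances, whatever kind of countable sequent it manipulates. It also covers non-well-founded variants that impose a Borel condition on infinite branches.

\section{Provability over admissible sets}\label{SecAdm}

We follow \cite{Barwise} for admissible sets and infinitary logic. For us Kripke--Platek set theory $\KP$ includes Infinity and the full scheme of Foundation, and an \emph{admissible set} is a transitive model of $\KP$. A \emph{theory} is a primitive recursive set of finitary $\in$-sentences containing $\KP$. A $\Sigma_1$ formula is a finitary formula consisting of a block of existential quantifiers followed by a bounded formula. We shall often use that, provably in $\KP$, the $<_L$-least constructible set with a given $\Delta_1$ property is $\Sigma_1$-definable.

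Let $A$ be a countable admissible set. The language $\lang_A$ consists of the infinitary $\in$-formulas that belong to $A$ and have finitely many free variables, with a constant $\bar a$ for each $a\in A$. Given a theory $T$, we obtain $T[A]$ by adding the axioms
\[\forall x\Big(x\in\bar a\leftrightarrow\bigvee_{b\in a}x=\bar b\Big)\qquad(a\in A).\]
For $a=\omega$ this yields the $\omega$-rule. An \emph{$A$-model} of $T$ is a countable model of $T$ that end-extends $A$. Its natural numbers are standard, although its ordinals need not be.

Provability is expressed by a single $\Sigma_1$ formula, independent of $A$, which asserts that there is an infinitary proof from $T$ and the above axioms for arbitrary sets $a$. We write $\nc_T\theta$ for this formula applied to $\theta$, and $\ps_T\theta$ for $\neg\nc_T\neg\theta$. Being a proof is $\Delta_1$, and each proof has a unique conclusion. We rely on the following standard facts; see \cite[Chapter III]{Barwise} and \cite{MPS}.

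\begin{lemma}\label{facts}
Let $T$ be a theory and $A$ a countable admissible set.
\begin{enumerate}
\item For a sentence $\theta\in\lang_A$, we have $T[A]\vdash\theta$ if and only if $A\models\nc_T\theta$, if and only if $\theta$ holds in all $A$-models of $T$. In particular, $T[A]$ proves the $\Sigma_1$ sentences true in $A$, and if $A\models T$ then $A\models\nc_T\theta\to\theta$.
\item $\KP$ proves that $\nc_T$ is closed under the rules of infinitary logic, and that every infinitary sentence $\theta$ satisfies $\nc_T\theta\to\nc_T\nc_T\theta$ and $\nc_T(\nc_T\theta\to\theta)\to\nc_T\theta$.
\end{enumerate}
\end{lemma}

The first item is Barwise's completeness theorem. The second follows from $\Sigma$-collection, formalized $\Sigma_1$-completeness and the usual diagonal argument. Since it is a theorem of $\KP$, it also applies to those sentences of an $A$-model that lie outside $A$.

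\begin{definition}
A \emph{realization} over $A$ is a function $f\in A$ from the modal variables to sentences of $\lang_A$. For a modal formula $\phi\in A$ we define $\phi^f$ by applying $f$ to variables, commuting with connectives, and putting $(\nc\psi)^f=\nc_T\psi^f$.

The \emph{provability logic} $\PL(A,T)$ is the set of $\phi\in A$ such that $T[A]\vdash\phi^f$ for every realization $f$ over $A$.
\end{definition}

\section{Iterated consistency}\label{SecIter}

We first determine what $\Dec$ and $\Link$ say about a model of set theory. A third formula will be useful:
\[\Back:=\bigwedge_n\Big(\nc\neg p_n\to\bigvee_m(\nc q_{mn}\wedge\nc\neg p_m)\Big).\]

\begin{lemma}\label{read}
Let $f$ be a realization over $A$, and let $M$ be an $A$-model of $T$ satisfying $(\Dec\wedge\Link)^f$. Put $E_M=\{(m,n):M\models(\nc q_{mn})^f\}$. Then:
\begin{enumerate}
\item $E_M\in M$.
\item If $M$ contains a descending $E_M$-sequence from $n$, then $M\models(\nc\neg p_n)^f$.
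\item If $M$ also satisfies $\VL$ and $\Back^f$, the converse of item 2 holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f\in M$, the relation $E_M$ is $\Sigma_1$ over $M$. By $\Dec^f$ so is its complement, and the first item follows by $\Delta_1$-separation.

For the second, reason in $M$ and write $P_k$ for $f(p_k)$. Given the sequence $(n_i)$, form the sentence $P=\bigvee_iP_{n_i}$. By $\Link^f$ we have $\nc_T(P_{n_i}\to\ps_TP_{n_{i+1}})$, and hence $\nc_T(P_{n_i}\to\ps_TP)$, for each $i$. Collecting these instances gives $\nc_T(P\to\ps_TP)$. L\"ob's theorem yields $\nc_T\neg P$, and so $\nc_T\neg P_n$.

For the third, continue in $M$ and assume $\nc_T\neg P_n$. Put $n_0=n$, and let $(n_{i+1},d_{i+1})$ be the $<_L$-least pair such that $n_{i+1}\mathrel{E_M}n_i$ and $d_{i+1}$ is a proof of $\neg P_{n_{i+1}}$. By $\Back^f$ and induction this pair always exists. The recursion is $\Sigma_1$, so the sequence $(n_i)$ is a set.
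\end{proof}

To satisfy these formulas we iterate consistency along a relation. As in \cite{FJ}, one formula handles all the levels. The relation is supplied by a definition, which need not have a solution at all. Iteration along ill-founded relations also has a precedent in the descending sequences studied by Friedman \cite{Friedman}.

\begin{definition}\label{iter}
Let $\varrho(x)$ be a $\Sigma_1$ formula, possibly with parameters. By the diagonal lemma, choose a finitary formula $C(n)$ with the same parameters such that $\KP$ proves
\[C(n)\leftrightarrow\forall m\in\omega\,\Big(\exists x\big(\varrho(x)\wedge(m,n)\in x\big)\to\ps_TC(\dot m)\Big).\]
Here $C(\dot m)$ is obtained by substituting constants for $m$ and the parameters. A realization $f$ \emph{follows} $\varrho$ if $f(p_n)=C(\bar n)$ and
\[f(q_{mn})=\exists x\big(\varrho(x)\wedge(\bar m,\bar n)\in x\big),\qquad f(q'_{mn})=\exists x\big(\varrho(x)\wedge(\bar m,\bar n)\notin x\big).\]
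\end{definition}

\begin{lemma}\label{write}
Let $B=L_\kappa$ be a countable admissible model of $T$. Suppose that $\varrho$ has parameters in $B$, and that its only solution in $B$ is a relation $E$ on $\omega$. If $f\in B$ follows $\varrho$, then $B\models(\Dec\wedge\Link\wedge\Back)^f$ and $E_B=E$. Consequently, $B\models(\ps p_n)^f$ if and only if $B$ contains no descending $E$-sequence from $n$.
\end{lemma}

\begin{proof}
The sentences $f(q_{mn})$ and $f(q'_{mn})$ are $\Sigma_1$, so by Lemma \ref{facts}.1 they are provable in $T[B]$ exactly when they hold in $B$. This gives $\Dec^f$ and $E_B=E$. If $m\mathrel En$, then $T[B]$ proves $f(q_{mn})$ and therefore $C(\bar n)\to\ps_TC(\bar m)$; this gives $\Link^f$. If $T[B]\vdash\neg C(\bar n)$, then $C(\bar n)$ fails in $B$, so there is $m\mathrel En$ with $B\models\nc_T\neg C(\bar m)$; this gives $\Back^f$. The last claim is Lemma \ref{read} with $A=M=B$.
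\end{proof}

\section{Separating the three logics}\label{SecSep}

The formula that escapes $\HGL$ is nevertheless a law of provability.

\begin{theorem}\label{lower}
$\Delta\in\PL(A,T)$ for every countable admissible set $A$ and every theory $T$.
\end{theorem}

\begin{proof}
Suppose that an $A$-model $M$ satisfies $\WF(\beta_0)^f$. By Lemma \ref{read}.1, $E_M$ is a solution of $\beta_0$ belonging to $M$. Choosing least predecessors, $M$ constructs a descending sequence from some $n$. Then $M\models(\nc\neg p_n)^f$ by Lemma \ref{read}.2, contradicting $(\ps p_n)^f$.
\end{proof}

For the other bound we use Rosser's trick. Definition \ref{iter} makes this possible, because it fixes a realization before we know whether there is a relation to iterate along.

\begin{theorem}\label{upper}
For every theory $T$ there is a recursive formula $\phi_T\in\Val$ such that $\phi_T\notin\PL(A,T)$ whenever $A=L_\alpha$ is a countable admissible model of $T$.
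\end{theorem}

\begin{proof}
Given a $\Sigma_1$ sentence $\sigma$, let $\beta_\sigma$ say that $(\omega,E)$ is an extensional model of $\sigma$. Let $\varrho_\sigma(x)$ say that $x$ is the first entry of the $<_L$-least pair consisting of a solution of $\beta_\sigma$ and an ordinal-valued rank function for it. Let $f_\sigma$ follow $\varrho_\sigma$ and send all other variables to $\top$, and put $\theta_\sigma=\WF(\beta_\sigma)^{f_\sigma}$. We make two observations.

First, if $\sigma$ is false in $V$, then $\neg\WF(\beta_\sigma)\in\Val$. Indeed, a well-founded solution would collapse to a transitive model of $\sigma$, and we may apply Lemma \ref{wf}.

Second, if $A\models\sigma$, then $A\models\theta_\sigma$. For $\sigma$ holds in some $L_\gamma$ with $\omega\leq\gamma<\alpha$, and $A$ contains an enumeration of a countably infinite elementary substructure of $L_\gamma$. Transporting $\in$ and the rank function to $\omega$, we see that $\varrho_\sigma$ defines in $A$ a well-founded solution of $\beta_\sigma$. Now apply Lemma \ref{write}.

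The map $\sigma\mapsto\theta_\sigma$ is $\Sigma_1$-definable and absolute for admissible sets. By the diagonal lemma there are distinct $\Sigma_1$ sentences $\sigma_0,\sigma_1$ such that, provably in $\KP$, $\sigma_i$ is equivalent to the following:
\begin{quote}
There is a constructible proof of $\neg\theta_{\sigma_0}$ or of $\neg\theta_{\sigma_1}$, and the $<_L$-least such proof has conclusion $\neg\theta_{\sigma_i}$.
\end{quote}
Suppose that $T[A]$ proves one of the two negations, and let the least such proof have conclusion $\neg\theta_{\sigma_i}$. Then $A\models\sigma_i$, so $A\models\theta_{\sigma_i}$, contradicting Lemma \ref{facts}.1. Hence neither $\neg\WF(\beta_{\sigma_0})$ nor $\neg\WF(\beta_{\sigma_1})$ belongs to $\PL(A,T)$. But at least one $\sigma_i$ is false in $V$, and we take $\phi_T=\neg\WF(\beta_{\sigma_i})$.
\end{proof}

Thus both bounds of \cite{MPS} are strict. Unlike in the finitary case, there is not even a common logic for all sound theories. The following applies in particular to stable $\alpha$.

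\begin{corollary}
Let $A=L_\alpha$ be a countable admissible model of $T$, where $\alpha$ is a limit of admissible ordinals. Then the finite extensions of $T$ that are true in $A$ have infinitely many different provability logics over $A$.
\end{corollary}

\begin{proof}
Write $\phi_T=\neg\WF(\beta_\sigma)$ as above, and let $\pi_T$ be the finitary sentence stating that every solution of $\beta_\sigma$ has a descending sequence. It is true in $V$. It is also true in $A$, since an ill-founded relation on $\omega$ has a descending sequence definable over any admissible set containing it. The proof of Theorem \ref{lower} shows that $\phi_T\in\PL(A,U)$ for every theory $U\supseteq T+\pi_T$. Put $T_0=T$ and $T_{n+1}=T_n+\pi_{T_n}$. Then $\phi_{T_n}\in\PL(A,T_m)\setminus\PL(A,T_n)$ whenever $n<m$.
\end{proof}

\section{Reals in no admissible set}\label{SecMin}

Lemma \ref{read} lets a modal formula find out which trees have branches in a model. We now identify a situation in which this information determines the whole model. The argument is a form of the Spector--Gandy theorem (see \cite{Sacks}); we include it because we need it inside possibly ill-founded models.

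Add one constant to the language of set theory. For $r\subseteq\omega$, an \emph{$r$-model} is a countable $\omega$-model in which this constant denotes $r$. Let $S$ be the r.e.\ set of those sentences that $\KP$ proves to hold in $L_\lambda[r]$ for every $r\subseteq\omega$ and every limit ordinal $\lambda>\omega$.

\begin{lemma}[$\KP+\VL$]\label{minimal}
Suppose that $r\subseteq\omega$ belongs to no admissible set. Then:
\begin{enumerate}
\item Every set is the unique solution of a $\Sigma_1$ formula with parameter $r$.
\item A $\Sigma_1$ formula $\sigma$ holds of $r$ if and only if $S+\sigma$ has an $r$-model.
\end{enumerate}
\end{lemma}

\begin{proof}\

\paragraph{1} Call $\lambda$ \emph{new} if, for some $\Sigma_1$ formula $\sigma$, it is the least limit ordinal above $\omega$ with $L_\lambda[r]\models\sigma(r)$. The elements definable from $r$ in such a level form an elementary substructure. By condensation and the minimality of $\lambda$, it collapses onto $L_\lambda[r]$ itself. So every element of $L_\lambda[r]$ is definable there from $r$. Since $\lambda$ is $\Sigma_1$-definable from $r$, so is each of these elements.

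It remains to see that the new ordinals are unbounded. If not, the union of the corresponding levels is a set $H=L_\mu[r]$ with $\mu$ a limit. A true $\Sigma_1$ statement with parameters in $H$ can be rewritten as a statement about $r$ by inserting definitions of the parameters. It therefore holds at a new level, and hence in $H$. Now suppose that $H\models\forall x\in u\,\exists y\,\varepsilon$, with $\varepsilon$ bounded. Then $\exists w\,\forall x\in u\,\exists y\in w\,\varepsilon$ is true, as witnessed by $H$, and so it holds in $H$. Thus $H$ is an admissible set containing $r$, a contradiction.

\paragraph{2} If $\sigma(r)$ holds, then it holds in some $L_\lambda[r]$ with $\lambda>\omega$ a limit, and we take a countable elementary substructure.

Conversely, let $\fB$ be an $r$-model of $S+\sigma$. Call an ordinal $b$ of $\fB$ \emph{standard} if its predecessors are isomorphic to an ordinal $\xi$. In that case, an induction on $\xi$ shows that level $b$ of the $L[r]$-hierarchy of $\fB$ is isomorphic to $L_\xi[r]$. Not every $\xi$ arises in this way. Otherwise every real would be represented in $\fB$, which diagonalization over $\fB$ rules out. Let $\mu$ be the least ordinal that does not arise. It is a limit above $\omega$, and we identify $L_\mu[r]$ with a transitive part of $\fB$.

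Suppose that $\fB$ has a nonstandard ordinal. It has no least one, since by $\Sigma$-collection an ordinal with only standard predecessors is standard. Assume that $L_\mu[r]\models\forall x\in u\,\exists y\,\varepsilon$, with $\varepsilon$ bounded. Then every nonstandard $b$ satisfies $\forall x\in u\,\exists y\in L_b[r]\,\varepsilon$ in $\fB$. By Foundation in $\fB$ there is a least ordinal with this property, and it must be standard. Hence $L_\mu[r]$ is admissible, a contradiction. We conclude that $\fB\cong L_\mu[r]$, and so $\sigma(r)$ holds.
\end{proof}

\section{$\Pi_2$-completeness}\label{SecMain}

Throughout this section $T=\KP+\VL$, and $A=L_\alpha$ is a countable admissible set in which every set is countable. Examples are $\alpha=\omega_1^{\rm CK}$ and all stable $\alpha<\omega_1^L$.

The closest earlier result concerns the finitary predicate provability logic of arithmetic, which Vardanyan \cite{Vardanyan}, following work of Artemov \cite{Artemov}, showed to be $\Pi^0_2$-complete. We borrow their overall strategy: force a realization to describe a copy of the surrounding model, and then exploit the fact that any one realization has bounded complexity. They obtain the copy through Tennenbaum's theorem, using predicate letters and quantifiers over the domain. In our propositional setting this role is played by Lemmas \ref{read} and \ref{minimal}.

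\begin{theorem}\label{main}
$\PL(A,T)$ is $\Pi_2$-complete over $A$. That is, it is $\Pi_2$-definable over $A$, and every subset of $A$ that is $\Pi_2$-definable with parameters is its preimage under a total function that is $\Sigma_1$ over $A$.
\end{theorem}

\begin{proof}[Proof sketch]
Given a $\Sigma_1$ formula $R(x,v)$ and a real $a\in A$, we write a modal formula $\psi_a$ which describes a copy of the current model, together with a satisfaction relation for the infinitary formulas in some level of $L$. The formula also demands that this level contain a counterexample to $\forall x\,R(x,a)$. If $A$ has a counterexample, a sufficiently complex realization can meet the demand. If $A$ has none, then the level must reach beyond $A$, and no realization in $A$ can define so much truth.
\end{proof}

\subsection{Describing a model}

For an r.e.\ theory $\Theta$ in the language of $S$, the existence of an $r$-model is $\Sigma^1_1(r)$. We apply Kleene's normal form theorem, which is provable in $\KP$, and join the resulting trees. This gives a tree $t_r$, uniformly primitive recursive in $r$, and numbers $n(\Theta)$, computed from indices, such that $\KP$ proves
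\begin{equation}\label{normal}
\Theta\text{ has an $r$-model}\iff E(r,t_r)\text{ has a descending sequence from }n(\Theta).
\end{equation}

Fix a $\Sigma_1$ formula $R(x,v)$. Take fresh modal variables $x_{ij}$ and $y_{ij}$. A truth assignment to them determines a structure $\fN=(\omega,\{(i,j):x_{ij}\})$ for the language of set theory, and a relation $Y=\{(i,j):y_{ij}\}$. Below, $0$ and $1$ denote elements of the domain of $\fN$.

\begin{definition}\label{psi}
For $a\subseteq\omega$, let $\psi_a$ be the conjunction of modal formulas expressing the following:
\begin{enumerate}
\item $\Dec\wedge\Link\wedge\Back$.
\item The relation $\{(m,n):\nc q_{mn}\}$ equals $E(r,t_r)$, where $r$ is the real that it records.
\item $\ps p_{n(\KP)}$.
\item Every element of $\fN$ is the unique solution in $\fN$ of a $\Sigma_1$ formula with parameter $0$; and for each $\Sigma_1$ formula $\sigma$,
\[\big(\fN\models\sigma(0)\big)\leftrightarrow\nc\neg p_{n(S+\sigma)}.\]
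\item In $\fN$, the element $1$ is a level of $L$, and there are $x\in 1$ and $v\subseteq\omega$ such that $\neg R(x,v)$ and the members of $v$ are exactly the numerals of members of $a$.
\item In $(\fN,Y)$, the relation $Y$ obeys Tarski's clauses for satisfaction on all pairs consisting of an infinitary formula that belongs to $1$ and a finite assignment for it.
\end{enumerate}
\end{definition}

The last item is a first-order condition on $(\fN,Y)$. The formula $\psi_a$ is uniformly recursive in $a$.

\begin{lemma}\label{hard1}
If $a\in A$ and $A\models\forall x\,R(x,a)$, then $\neg\psi_a\in\PL(A,T)$.
\end{lemma}

\begin{proof}
Let $f$ be a realization over $A$, and suppose that $\psi_a^f$ holds in an $A$-model $M$ of $T$. The truth values in $M$ of the sentences $f(x_{ij})$ and $f(y_{ij})$ determine $\fN$ and $Y$.

By items 1 and 2 and Lemma \ref{read}, $E_M=E(r,t_r)$ for a real $r\in M$. Moreover, by \eqref{normal}, $M\models(\nc\neg p_{n(\Theta)})^f$ exactly when $M$ contains an $r$-model of $\Theta$. Item 3 then says that $M$ has no $r$-model of $\KP$. By the L\"owenheim--Skolem theorem in $M$, no admissible set of $M$ contains $r$, so Lemma \ref{minimal} applies in $M$.

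That lemma and item 4 show that $r$ in $M$ and $0$ in $\fN$ satisfy the same $\Sigma_1$ formulas, and that every element of either structure is $\Sigma_1$-definable from the respective parameter. Matching solutions of the same formula gives an isomorphism $\pi\colon M\to\fN$. Indeed, the existence of a solution, the failure of uniqueness, and the atomic and negated atomic relations between solutions are all expressed by $\Sigma_1$ formulas.

Next we define $\pi$ in $M$. We have $\pi(u)=i$ if and only if there is a $\Sigma_1$ formula $\chi$ such that $i$ is the unique solution of $\chi(\cdot,0)$ in $\fN$ and $M\models\chi(u,r)$. The condition on $\fN$ is an infinitary Boolean combination of the sentences $f(x_{jk})$, and $r$ is defined by
\[r\subseteq\bar\omega\wedge\bigwedge_k\big(\bar k\in r\leftrightarrow(\nc q_{0,2k+2})^f\big).\]
We thus obtain formulas $I_i(u)$ defining $\pi(u)=i$, and the sequence of these formulas belongs to $A$. Hence
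\[\Sat(u,s):=\bigvee_{i,j}\big(I_i(u)\wedge I_j(s)\wedge f(y_{ij})\big)\]
belongs to $\lang_A$ and defines $\pi^{-1}(Y)$ in $M$.

Let $b=\pi^{-1}(1)$, which is a level of $L$ in $M$. By item 6 and an external induction on formulas, every $\theta\in\lang_A$ that belongs to $b$ satisfies
\[M\models\Sat(\theta,s)\iff M\models\theta[s]\]
for all assignments $s$. Let $\theta(u)$ be $\neg\Sat(u,\langle u\rangle)$. The equivalence fails for $s=\langle\theta\rangle$, so $\theta\notin b$. Choose $\gamma<\alpha$ with $\theta\in L_\gamma$. The levels of $L$ in $M$ are linearly ordered, so $b$ precedes $L_\gamma$, and therefore $b\in A$. Every $x\in b$ now satisfies $R(x,a)$ in $A$, and hence in $M$, since $R$ is $\Sigma_1$. This contradicts item 5.
\end{proof}

For the converse we need a real which belongs to no admissible set of the model, and $A$ itself may have no such real. We get around this by letting a hypothetical refutation of $\psi_a^f$ determine a smaller model that does.

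\begin{lemma}\label{hard2}
If $a\in A$ and $A\models\exists x\,\neg R(x,a)$, then $\neg\psi_a\notin\PL(A,T)$.
\end{lemma}

\begin{proof}
Choose $\omega<\eta<\alpha$ such that $L_\eta$ contains a counterexample. We define a realization $f$ by self-reference. Call $(\delta,d,r,h)$ a \emph{witness} if:
\begin{itemize}
\item $\eta,a,d\in L_\delta$, and $d$ is a proof of $\neg\psi_a^f$;
\item $r\in L_{\delta+\omega}$ is a real coding a binary relation on $\omega$; and
\item $h$ is an isomorphism from this relation onto $(L_\delta,\in)$.
\end{itemize}
Let $\varrho(x)$ say that $x=E(r,t_r)$, where $r$ comes from the $<_L$-least witness. Let $G(i,u)$ say that $u$ is entry $i$ of the following list: first this $r$, then $L_\eta$, and then all other sets that are $\Sigma_1$-definable from $r$, ordered by their first definitions. Using the $\Sigma_1$ truth predicate, $G$ is a finitary formula. The realization $f$ follows $\varrho$, and we put
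\begin{align*}
f(x_{ij})&=\exists u,w\,\big(G(\bar i,u)\wedge G(\bar j,w)\wedge u\in w\big),\\
f(y_{ij})&=\bigvee_{\theta}\exists s\,\big(G(\bar i,\bar\theta)\wedge G(\bar j,s)\wedge\theta[s]\big).
\end{align*}
Here $\theta$ ranges over the infinitary formulas in $L_\eta$, and $\theta[s]$ says that $s$ assigns values to the free variables of $\theta$ which make it true. All other variables are sent to $\top$.

The sentence $\psi_a^f$ is obtained from $\eta$, $a$ and the G\"odel numbers of $\varrho$ and $G$ by a $\Sigma_1$ function that is absolute for admissible sets. So the ordinary diagonal lemma provides $\varrho$ and $G$, with parameters $\eta$ and $a$. Being a witness is $\Delta_1$, and $\varrho$ is $\Sigma_1$.

Suppose that $T[A]\vdash\neg\psi_a^f$. Since every set is countable in $A$, there are cofinally many $\delta<\alpha$ for which $L_{\delta+1}\setminus L_\delta$ contains a subset of $\omega$. By a theorem of Boolos and Putnam \cite{BP}, for each such $\delta$ there is a copy of $(L_\delta,\in)$ on $\omega$ in $L_{\delta+1}$. An admissible set containing a well-founded extensional relation also contains its collapsing map. Hence $A$ contains a witness. Let $(\delta,d,r,h)$ be the least one, and let $B=L_\kappa$, where $\kappa\leq\alpha$ is the least admissible ordinal above $\delta$. Then $B\models T$, and $B$ contains $f$ and this witness. In particular $d\in B$, so
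\begin{equation}\label{refuted}
B\models\neg\psi_a^f.
\end{equation}

We now check the items of Definition \ref{psi} in $B$. The formula $\varrho$ defines $E(r,t_r)$ there, so Lemma \ref{write} gives items 1 and 2. With \eqref{normal}, it also shows that $B\models(\nc\neg p_{n(\Theta)})^f$ exactly when $B$ contains an $r$-model of $\Theta$.

Suppose that $B$ contained an $r$-model of $\KP$. By the truncation lemma \cite[Section II.8]{Barwise}, its well-founded part is admissible. This part contains $r$, so it has height greater than $\delta$ and includes $L_\kappa$. The model would then represent every real of $B$, including one obtained by diagonalizing over it. This is impossible, so item 3 holds.

As before, it follows that Lemma \ref{minimal} applies in $B$. Thus $G$ defines a bijection from $\omega$ onto $B$. It is an isomorphism from $\fN$ onto $B$, sending $0$ to $r$ and $1$ to $L_\eta$, and item 4 follows. The counterexample in $L_\eta$ remains one in $B$, since $B\subseteq A$ and $R$ is $\Sigma_1$; this gives item 5. Finally, $Y$ corresponds to the true satisfaction relation of $B$ for the formulas in $L_\eta$, which gives item 6. So $B\models\psi_a^f$, contradicting \eqref{refuted}.
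\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A formula $\phi$ belongs to $\PL(A,T)$ if and only if for every realization $f\in A$ there is a proof of $\phi^f$ in $A$. This is a $\Pi_2$ condition.

Let $X=\{u\in A:A\models\forall x\,R_0(x,u,c)\}$, where $R_0$ is $\Sigma_1$ and $c\in A$. Since every set is countable in $A$, there is a total $\Sigma_1$ function assigning to $u$ a real $a(u)$ that codes $\in$ on the transitive closure of $\{(u,c)\}$: take the $<_L$-least pair of such a code and its collapsing map. Let $R(x,v)$ be a $\Sigma_1$ formula saying that $v$ codes in this way a pair $(u',c')$ with $R_0(x,u',c')$. By Lemmas \ref{hard1} and \ref{hard2},
\[u\in X\iff\neg\psi_{a(u)}\in\PL(A,T).\qedhere\]
\end{proof}

\begin{corollary}
$\PL(A,T)$ is not $\Sigma_2$-definable over $A$, even with parameters. In particular, it is not the set of theorems of any calculus whose proofs lie in $A$ and whose proof relation is $\Sigma_1$ over $A$.
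\end{corollary}

\begin{proof}
Diagonalizing over a universal $\Sigma_2$ relation gives a $\Pi_2$ set that is not $\Sigma_2$, and $\Sigma_2$ sets are closed under preimages by total $\Sigma_1$ functions.
\end{proof}

The proof of Lemma \ref{hard2} uses that $T$ holds in the small model $B$. We do not determine the complexity of the provability logic for stronger theories such as $\mathrm{ZFC}+\VL$, although Theorems \ref{lower} and \ref{upper} apply to them.

\appendix

\section{An uncountable rule}\label{AppRule}

Corollary \ref{nocalculus} concerns countable proofs. If a rule may have $\aleph_1$ premises, then a complete Hilbert calculus is easy to give. The rule below is a transfinite analogue of one used by Tanaka \cite{Tanaka} for predicate modal logic. For $\xi<\omega_1$, define $H_\xi:=\bigvee_{\zeta<\xi}\nc H_\zeta$, where the empty disjunction is $\bot$.

\begin{theorem}
$\phi\in\Val$ if and only if $\HGL\vdash H_\xi\to\phi$ for all $\xi<\omega_1$. Hence $\Val$ is axiomatized by $\HGL$ together with the rule that infers $\phi$ from all these premises.
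\end{theorem}

\begin{proof}
By induction on $\xi$, a world $w$ of a transitive model satisfies $H_\xi$ if and only if it generates a Noetherian submodel in which it has rank less than $\xi$. So if $\phi\in\Val$, then each $H_\xi\to\phi$ holds in all transitive models. These formulas are derivable, because $\HGL$ without L\"ob's axiom is complete for transitive models \cite[Section 3.1]{MPS}.

If $\phi\notin\Val$, then $\phi$ fails at a world of a countable Noetherian model. That world satisfies some $H_\xi$, so $H_\xi\to\phi$ is not valid and hence not derivable. This also shows that the rule preserves validity.
\end{proof}

\end{document}
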